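\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EQ}[1]{\begin{equation}#1\end{equation}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Refractive Index of Curved Spacetime Beyond Perturbation Theory:
Superluminality from Positive Null Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At one loop, light in curved spacetime can have a superluminal phase velocity
at low frequency although its wavefront moves at the speed of light. The two
facts are compatible because the Kramers-Kronig relation fails. We show that
this picture depends neither on the loop expansion nor on the nature of the
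charged matter. On a plane wave, and so in the Penrose limit of any spacetime,
the exact light-front Hamiltonian is a combination of the flat-space mass
operator and a moment of inertia, which is positive by the averaged null energy
condition. Taking the standard algebra of these operators as input, we obtain
the following at any coupling. The wavefront velocity is the speed of light on
every plane wave. On focusing symmetric plane waves, the refractive index is
real and rises monotonically to one. The Kramers-Kronig relation holds if there
are no conjugate points, and fails under the null energy condition unless the
photon is unaffected by the wave. Finally, the Drummond-Hathrell coefficients
obey $4|c|\le b+2c\le\Pi'$, where $\Pi'$ is the slope of the flat-space vacuum
polarization. Low-frequency superluminality is therefore required by the
positivity of null energy, and its size is limited by locality.
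\end{abstract}

\section{Introduction}

A photon in an interacting theory has a size, and so it responds to tidal
forces. Drummond and Hathrell \cite{DH} found that in QED this gives curved
spacetime a low-frequency refractive index\footnote{The speed of light is set to
one, so $c$ always denotes the coefficient in \eqref{dh}. The signature is
$(-+++)$ and gravity is not dynamical.}
\EQ{
n_{ij}(0)=\delta_{ij}-b\,R_{uu}\,\delta_{ij}-4c\,R_{uiuj}\ .
\label{dh}
}
Here $u$ is the affine parameter along the ray, $i,j$ label the polarizations,
and $b,c\sim\alpha/m^2$ multiply the Ricci and Riemann couplings of the form
$RFF$ in the effective action. The eigenvalues of \eqref{dh} can be less than
one. This is hard to reconcile with the Kramers-Kronig (KK) relation
\EQ{
n(0)-n(\infty)=\frac2\pi\int_0^\infty\frac{d\w}\w\,\im n(\w)\ .
\label{kk}
}
If $\im n\ge0$, the wavefront velocity $1/n(\infty)$ would have to exceed one.

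Hollowood and Shore \cite{HS1} resolved the difficulty at one loop. They showed
that the frequency dependence is controlled by the Penrose plane-wave limit
\cite{Penrose} around the ray, and evaluated it in scalar QED for symmetric
plane waves. These are of Type I if both transverse directions focus and of
Type II if one defocuses. They found that $n(\infty)=1$ and that \eqref{kk}
fails, and argued that the failure is generic and caused by conjugate points.
The calculation was later extended to arbitrary plane waves \cite{HS2}, to
spinor QED \cite{HSS}, to the dressing and undressing of the photon \cite{HS3}
and to shockwaves \cite{HS4}. Related one-loop and effective field theory
studies include refs.~\cite{DNTV,dRT2,BILS,DDG}.

As far as we know, every calculation of the full frequency dependence uses a
single loop of free particles. This leaves several questions open. The limit
$\w\to\infty$ is one in which higher orders come with large logarithms. Part of
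the charged matter in nature is strongly coupled. Moreover, $b+2c$, which
controls the polarization average in \eqref{dh}, comes out positive for loops of
spin $0$, $\frac12$ and $1$ alike \cite{BILS}, and this calls for an
explanation.

In this paper we address these questions without expanding in any coupling. The
input is a short list of flat-space properties, (A)--(D) of Section 2. They are
positivity of the mass spectrum, the averaged null energy condition (ANEC), the
current algebra of the null energy, and locality of the photon field. We derive
them canonically for gauge theories and then treat them as hypotheses. Nothing
is assumed about causality or analyticity in the curved background. In any
theory with these properties we find:
\begin{quote}
{\bf Result (1)}~ On a Type I symmetric plane wave, $n(\w)$ is real, at most
one, non-decreasing, and tends to one.
\end{quote}
\begin{quote}
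{\bf Result (2)}~ Let $\rho$ be the K\"all\'en-Lehmann measure of the flat-space
photon propagator, normalized to unit residue and with the pole removed. Then
\EQ{
4|c|\ \le\ b+2c\ \le\ \Pi'\equiv\int\frac{d\rho(s)}s\ .
\label{main}
}
\end{quote}
\begin{quote}
{\bf Result (3)}~ On every plane wave, including Type II and time-dependent
ones, the wavefront velocity is one, with corrections of order $1/\w$.
\end{quote}
\begin{quote}
{\bf Result (4)}~ For a wave of finite duration, the KK relation holds if there
are no conjugate points. It fails if $\int R_{uu}\,du\ge0$, unless the photon is
unaffected at every frequency.
\end{quote}
Results (1), (3) and (4) extend the conclusions of ref.~\cite{HS1} to all
couplings. We have not found Result (2) in the literature at any order. It comes
with a companion bound valid at all frequencies, whose constant is sharp.

Several of the ingredients are known. The ANEC was proved in
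refs.~\cite{FLPW,HKT}, and the algebra of null energy operators and its relation
to shockwaves are studied in refs.~\cite{CTT,CS,KKSZ}. Positivity of the
Hamiltonian on plane waves has been used for conformal theories in
ref.~\cite{KMP}. The transverse distribution of null momentum is a familiar
measure of the size of a hadron \cite{PS,AC}, and has been computed for the
photon at one loop \cite{FC}. The lower bound in \eqref{main} is an analogue of
the conformal collider bounds \cite{HM}; a link between the ANEC and the
causality constraint of ref.~\cite{CEMZ} on $c$ was noted in ref.~\cite{HJST}.
The idea that positivity can favour superluminality was put forward for
gravitons, by a different argument, in ref.~\cite{dRT1}. Our main new step is to
show that the transverse size of a state spreads at a finite speed. For this we
adapt a heat-kernel method of Davies and Sikora \cite{Davies,Sikora}.

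Section 2 sets up the Hamiltonian and states the hypotheses. Section 3 gives the
estimates on transverse size, two of which are proved in the appendix. Result
(1) is derived in Section 4. Section 5 contains Results (2) and (3) and a
comparison with one-loop QED, and Section 6 contains Result (4). We discuss
general spacetimes and the Landau pole in Section 7 and conclude in Section 8.

\section{The Light-Front Formalism}

In Brinkmann coordinates a plane wave has the metric
\EQ{
ds^2=-2\,du\,dv-h_{ij}(u)x^ix^j\,du^2+dx^idx^i\ ,\qquad R_{uiuj}=h_{ij}\ ,
\qquad R_{uu}=\tr h\ .
\label{metric}
}
Jacobi fields obey $\ddot y=-hy$, so positive eigenvalues of $h$ focus. In terms
of these eigenvalues, $\Phi_{00}=\frac12(h_1+h_2)$ and
$|\Psi_0|=\frac12|h_1-h_2|$. In flat space we take $u=\frac12(x^0+x^3)$ and
$v=x^0-x^3$. A mode $e^{-i\w v-iEu}$ then has, to first order in $E/\w$,
\EQ{
n=1-E/\w\ ,
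\label{ndef}
}
which we adopt as the definition of $n$. We write $A\cdot B=A_{ij}B^{ij}$, and
$\s>0$ is a constant with $\|h(u)\|\le\s^2$.

Consider a gauge theory of scalars and fermions, quantized on surfaces of
constant $u$ in the gauge $A_v=0$ \cite{BKS}. The determinant of \eqref{metric}
is constant, the Ricci scalar vanishes, and the inverse metric differs from the
flat one only by $g^{vv}=h_{ij}x^ix^j$. The gauge field action has no term
quadratic in $g^{vv}$, since $F_{vv}=0$. The spin connection drops out of the
Dirac action, since $(\gamma^u)^2=0$. The Lagrangian is therefore exactly
$\mathcal L_0-\frac12h_{ij}x^ix^jT_{vv}$. The extra term contains only
$v$-derivatives of the dynamical fields, so the constraints and commutators are
those of flat space. No new counterterms arise, because all covariant
gauge-invariant terms of dimension at most four that contain the curvature
vanish on \eqref{metric}. Hence
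\EQ{
H_{\rm tot}=H_0+\frac12h_{ij}(u)\int d^2x\,x^ix^j\,\E(x)\ ,\qquad
\E(x)=\int dv\,T_{vv}\ .
}
The null energy operators $\E(x)$ are positive \cite{FLPW,HKT} and commute with
each other \cite{CTT,CS}.

The zeroth and first moments of $\E$ are Poincar\'e generators: the null
momentum $\w=\int\E$ and the null rotations $\w X^i=\int x^i\E$. The centre of
momentum $X^i$ is conjugate to the transverse momentum $p_i$, and
$H_0=(p^2+M^2)/2\w$, where $M$ is the flat-space mass operator. The second
moment defines a moment of inertia and a size,
\EQ{
I^{ij}=\frac1\w\int d^2x\,(x-X)^i(x-X)^j\,\E(x)\ ,\qquad I=I^{ii}\ ,
\qquad Z=\sqrt I\ .
}
Like $M$, the $I^{ij}$ commute with $\w$, $X$, $p$ and the boost in the $uv$
plane. They therefore act on the space of internal states, and are independent
of $\w$. The Hamiltonian separates, as in Kohn's theorem \cite{Kohn}:
\EQ{
H_{\rm tot}=\Big(\frac{p^2}{2\w}+\frac\w2h_{ij}X^iX^j\Big)+H\ ,\qquad
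\boxed{\ H=\frac{M^2}{2\w}+\frac\w2\,h(u)\cdot I\ }
\label{H}
}
The bracket describes a free pointlike photon. All refraction is contained in
$H$, whose dependence on frequency and curvature is explicit. We write $U(u)$
for the evolution it generates from $0$ to $u$.

Two further facts follow because $W=\exp(i\int f\E)$ shifts $v$ by $f(x)$. The
first is
\EQ{
W^\dagger H_0W=H_0+\int d^2x\,\Big(\partial_if\,\mathcal P_i
+\frac12(\partial f)^2\,\E\Big)\ ,
\label{alg}
}
where $\mathcal P_i$ is the transverse momentum density integrated over $v$. To
see this, note that in Fock space $\int f\E=\sum_a\w_af(x_a)$, so $W$ sends
$p_a\to p_a+\w_a\partial f(x_a)$. Each interaction vertex acts at one transverse
point, conserves null momentum, and is at most linear in the differences
$p_a/\w_a-p_b/\w_b$. It is therefore unchanged, while the kinetic terms
$p_a^2/2\w_a$ give \eqref{alg}. The same relation follows without Fock space
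from conservation of $T_{\mu\nu}$ and the commutator
$[\int Y^i\mathcal P_i,\int f\E]=-i\int Y^i\partial_if\,\E$, which is obtained
for conformal theories in ref.~\cite{CS}. We use \eqref{alg} with
$f=\Omega_{ij}x^ix^j/2\w$ and remove the centre-of-momentum part.

The second fact is that $F_{vi}$ transforms as a scalar under $v\to v+f(x)$.
Acting on the vacuum at $u=0$ and transverse position $x_0$, its Fourier
component therefore creates a state with $\E(x)=\w\,\delta^2(x-x_0)$. This state
has zero size. We call its internal part $O_i$; it need not be normalizable. Any
gauge-invariant local two-form that creates the photon can be used in place of
$F$.

Let $\HH$ be the space of internal states with the conserved charges of the
photon. Everything below is deduced from the following properties.
\begin{quote}
{\bf (A)} $M^2\ge0$, and its kernel in $\HH$ is spanned by two orthonormal
photon states $\gamma_i$. Transverse rotations and reflections are symmetries.
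So is an antiunitary map ($CPT$ times a rotation by $\pi$) that fixes $M$,
$I^{ij}$ and $\gamma_i$.

{\bf (B)} The $I^{ij}$ commute and form a positive semi-definite matrix.

{\bf (C)} There are hermitian operators $D^{ij}$ such that, for real symmetric
$\Omega$,
\EQ{
e^{-i\Omega\cdot I/2}\,M^2\,e^{i\Omega\cdot I/2}
=M^2+2\,\Omega\cdot D+\Omega^2\cdot I\ .
\label{C}
}

{\bf (D)} $O_i$ has zero size: it is orthogonal to every vector that lies in the
domain of all powers of $M$ and is supported in $Z\ge\epsilon$ for some
$\epsilon>0$. Its massless component is $\gamma_i$, and
\EQ{
\|f(M)O_i\|^2=|f(0)|^2+\int_{s>0} d\rho(s)\,|f(\sqrt s)|^2\ .
}
The integral $\int d\rho/s$ converges at $s=0$, and $N(s)=1+\int_0^sd\rho$ obeys
$N(2s)\le KN(s)$ for some $K$.
\end{quote}
The last condition holds whenever $N$ behaves at large $s$ as a power times
logarithms. We work at the usual level of Hamiltonian field theory, taking
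observables to be self-adjoint and evolution equations to be well posed. We do
not claim to construct an interacting four-dimensional theory.

\section{Transverse Size and Locality}

We need three estimates. The first expresses the fact that a disturbance created
at a point cannot have a size greater than the elapsed proper time.
\begin{quote}
{\bf Lemma 1:} Let $f(M)=\int_0^z d\nu(t)\cos tM$ for a finite complex measure
$\nu$. If $f(M)O_i$ is normalizable, it is supported in $Z\le z$.
\end{quote}
The proof is in Appendix A. We say that such an $f$ has {\it range\/} $z$. Let
$f_z$ be any family of functions of range $z$. The projection $\theta(Z-z)$
annihilates $f_z(M)O_i$, so for every state $\psi$,
\EQ{
\|Z\psi\|^2=\int_0^\infty 2z\,dz\,\|\theta(Z-z)\psi\|^2
\le\int_0^\infty2z\,dz\,\|\psi-f_z(M)O_i\|^2\ .
\label{key}
}
When $\psi$ is itself a function of $M$ acting on $O_i$, the right-hand side
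depends only on $\rho$. This is how a two-point function comes to bound the
response to curvature.

To state the other two estimates, introduce the Hamiltonian of the conformally
flat symmetric wave,
\EQ{
H_\s=\frac{M^2}{2\w}+\frac{\w\s^2}2I\ .
}
By (B), it dominates both $H$ and its frequency derivative:
\EQ{
\pm H\le H_\s\ ,\qquad\pm\w\,\partial_\w H\le H_\s\ .
\label{dom}
}

Let a source couple to $F_{vi}$ in flat space, with a smooth profile $g(u)$ of
compact support in $u<0$ and $\int g\,du=1$. At $u=0$ and frequency $\w$, it has
produced the internal state $\hat g(M^2/2\w)O_i$, where
$\hat g(E)=\int du\,g(u)e^{iEu}$. We write $\psi_\w$ for this state normalized
to one. Appendix A deduces from \eqref{key} that $\psi_\w$ has mass at most of
order $\sqrt{\w\s}$ and size at most of order $1/\sqrt{\w\s}$:
\begin{quote}
{\bf Lemma 2:} $\vev{\psi_\w|H_\s|\psi_\w}\le\Gamma\s$, with $\Gamma$
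independent of $\w$.
\end{quote}

The third estimate limits the tidal excitation of any state. The left-hand side
of \eqref{C} is positive. Replacing $\Omega$ by $\lambda\Omega$ gives a
non-negative quadratic in $\lambda$, whose discriminant implies
\EQ{
|\vev{\psi|\Omega\cdot D|\psi}|\le\|\Omega\|\,\|M\psi\|\,\|Z\psi\|
\le\frac{\|\Omega\|}\s\vev{\psi|H_\s|\psi}\ .
}
At first order in $\Omega$, \eqref{C} reads $i[M^2,I^{ij}]=4D^{ij}$. Hence
$i[H,H_\s]=(\s^2-h)\cdot D$. Since $\|\s^2-h\|\le2\s^2$, we find
$|d\vev{H_\s}/du|\le2\s\vev{H_\s}$, which integrates to:
\begin{quote}
{\bf Lemma 3:} For any profile with $\|h(u)\|\le\s^2$ and any initial state,
$\vev{H_\s}_u\le e^{2\s u}\vev{H_\s}_0$ for $u\ge0$.
\end{quote}

\section{Light-Front Calculation of the Refractive Index}

Take a Type I symmetric plane wave, $h={\rm diag}(\s_1^2,\s_2^2)$ with
$0\le\s_i\le\s$. Both terms of $H$ are then positive. The two transverse
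reflections commute with $H$; let $\HH_i$ be their joint eigenspace containing
$\gamma_i$. We define $n_i(\w)$ by \eqref{ndef}, with $E$ the bottom of the
spectrum of $H$ in $\HH_i$.

This is the exact version of the quantity calculated in perturbation theory. In
QED at zero coupling the photon has $E=0$, while any state of two or more
particles has internal zero-point energy at least $\frac12(\s_1+\s_2)$. The loop
expansion thus follows an isolated lowest level.

The variational principle gives
\EQ{
1-n_i(\w)=\frac12\inf_{\psi\in\HH_i,\ \|\psi\|=1}
\Big\{\frac{\|M\psi\|^2}{\w^2}+\vev{\psi|h\cdot I|\psi}\Big\}\ .
\label{var}
}
For each $\psi$ the bracket is non-negative and non-increasing in $\w$, so the
same is true of the infimum. The trial state $\gamma_i$ gives
$1-n_i\le\frac12\vev{\gamma_i|h\cdot I|\gamma_i}$. The trial state $\psi_\w$,
together with \eqref{dom} and Lemma 2, gives $1-n_i\le\Gamma\s/\w$.

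Suppose also that the lowest mode is the photon, in the sense that the minimizing
state tends to $\gamma_i$ as $\w\to0$. Dropping the first term in \eqref{var}
and applying Fatou's lemma to the second then shows that the first bound is
attained in this limit. We have proved:
\begin{quote}
{\bf Theorem 1:} On a Type I symmetric plane wave, $n_i(\w)$ is real and
non-decreasing for $\w>0$, and
\EQ{
0\le1-n_i(\w)\le\min\Big\{\frac12\vev{\gamma_i|h\cdot I|\gamma_i},\
\frac{\Gamma\s}\w\Big\}\ .
}
In particular $n_i(\infty)=1$. If the lowest mode is the photon, then
$1-n_i(0)=\frac12\vev{\gamma_i|h\cdot I|\gamma_i}$.
\end{quote}
The shape of the curve found numerically at one loop in ref.~\cite{HS1} is
therefore universal. A focusing wave is a harmonic trap for the constituents of
the photon. A trap raises the energy, and by \eqref{ndef} a positive energy is a
superluminal phase velocity. At higher frequency the trap is stiffer and
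compresses the photon. Locality guarantees that arbitrarily small states exist,
so the effect dies away.

\section{Analysis and Interpretation}

We now allow $h(u)$ to have any signature and any dependence on $u$, except
where stated. Define
\EQ{
S_{ij}(u;\w)=\vev{\gamma_i|U(u)|\gamma_j}\ .
}
The local index is defined by $\partial_uS=i\w(n-1)S$ wherever $S$ is
invertible.

\subsection{The low frequency regime}

We first bound the size of the photon. The function
\EQ{
\phi(x)=\frac{2J_1(x)}x=\frac4\pi\int_0^1dt\,\sqrt{1-t^2}\,\cos tx
}
has range one, with $\phi(0)=1$ and
$\int_0^\infty2x\,\phi^2dx=8\int_0^\infty J_1^2\,dx/x=4$. Let $\chi$ be a
rapidly decreasing function of range one with $\chi(0)=1$ and $|\chi|\le1$. For
$z>\epsilon$, the product $f_z(M)=\phi((z-\epsilon)M)\,\chi(\epsilon M)$ has
range $z$. The photon pole cancels in $\gamma_i-f_z(M)O_i$, so Lemma 1 gives
\EQ{
\|\theta(Z-z)\gamma_i\|^2\le\int d\rho(s)\,
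\phi\big((z-\epsilon)\sqrt s\big)^2\,|\chi(\epsilon\sqrt s)|^2\ .
}
Multiply by $2(z-\epsilon)$ and integrate over $z>\epsilon$. The left-hand side
becomes $\|(Z-\epsilon)_+\gamma_i\|^2$, and therefore
\EQ{
\|Z\gamma_i\|\le\epsilon+2\Big(\int\frac{d\rho(s)}s\,
|\chi(\epsilon\sqrt s)|^2\Big)^{1/2}\ .
\label{size}
}
The right-hand side is finite by (D). Letting $\epsilon\to0$ gives
$\|Z\gamma_i\|^2\le4\Pi'$.

Next we identify the low-frequency index. Since $M\gamma_i=0$,
\EQ{
\partial_uS_{ij}=-\frac{i\w}2\vev{\gamma_i|h(u)\cdot I\;U(u)|\gamma_j}\ .
\label{dS}
}
Lemma 3 gives $\|ZU(u)\gamma_j\|\le e^{\s u}\|Z\gamma_j\|$ for all $\w$. The
matrix element in \eqref{dS} is thus bounded, so $S=1+O(\w)$, and unitarity
implies $U(u)\gamma_j\to\gamma_j$ as $\w\to0$. We may take this limit inside the
matrix element: $I^{kl}$ is bounded on $Z\le z$, and the rest contributes at most
$\s^2e^{\s u}\|\theta(Z-z)Z\gamma_i\|\,\|Z\gamma_j\|$, which is uniformly small
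for large $z$. Hence
\EQ{
n_{ij}(u;0)=\delta_{ij}-\frac12h_{kl}(u)\vev{\gamma_i|I^{kl}|\gamma_j}\ .
\label{low}
}
Rotations and reflections allow two tensor structures,
\EQ{
\vev{\gamma_i|I^{kl}|\gamma_j}=2b\,\delta_{ij}\delta_{kl}
+4c\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\ ,
}
and with this notation \eqref{low} is \eqref{dh}. The exact Drummond-Hathrell
coefficients are thus moments of inertia of the photon. In particular,
$\|Z\gamma_i\|^2=4(b+2c)$.

By (B), $\sum_{kl}\vev{\psi_k|I^{kl}|\psi_l}\ge0$ for any two states
$\psi_1,\psi_2$. The choice $\psi_k=\gamma_k$ gives $4b+24c\ge0$, and the choice
$\psi_k=\epsilon_{ki}\gamma_i$ gives $4b-8c\ge0$. Together these say that
$b+2c\ge4|c|$. We have proved:
\begin{quote}
{\bf Theorem 2:} The low-frequency refractive indices are
\EQ{
n_\pm(0)=1-2(b+2c)\,\Phi_{00}\mp4c\,|\Psi_0|\ ,\qquad 4|c|\le b+2c\le\Pi'\ .
\label{thm2}
}
\end{quote}
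If $b+2c=0$ then $I^{kl}\gamma_i=0$, and the photon propagates freely on every
plane wave. In every other theory, at least one polarization is superluminal
wherever $\Phi_{00}>0$, and both are if $|\Psi_0|<2\Phi_{00}$. A non-flat Type I
wave has $|\Psi_0|\le\Phi_{00}$, so the left-hand side of \eqref{kk} is at most
$-(b+2c)\Phi_{00}<0$, while the right-hand side vanishes.

\subsection{The high frequency regime}

When $h$ has a negative eigenvalue or depends on $u$, there need be no lowest
mode. We instead follow the signal $\psi_\w$ emitted by a source through a
segment $0\le u\le L$.

The position of a wave packet in $v$ is measured by $-i\partial_\w$. Its mean
delay relative to a free photon is therefore the expectation value of the
Eisenbud-Wigner operator
\EQ{
T=-iU^\dagger(L)\,\partial_\w U(L)
=-\int_0^Ldu\,U^\dagger(u)\,\partial_\w H\,U(u)\ .
}
By \eqref{dom} and Lemmas 2 and 3, the expectation value of the integrand in
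$\psi_\w$ is at most $\Gamma\s e^{2\s u}/\w$ in modulus.

For the phase velocity, define a mean index by
$\vev{\psi_\w|U(L)|\psi_\w}=e^{i\w L(\bar n-1)}$. Equation \eqref{dom} implies
$|\vev{\psi|H|\psi'}|^2\le\vev{\psi|H_\s|\psi}\vev{\psi'|H_\s|\psi'}$. The
$u$-derivative of $\vev{\psi_\w|U(u)|\psi_\w}$ is thus at most
$\Gamma\s e^{\s u}$ in modulus, and the amplitude lies within
$\Gamma(e^{\s L}-1)$ of one. Using $|\log w|\le2|w-1|$ for $|w-1|\le\frac12$, we
obtain:
\begin{quote}
{\bf Theorem 3:} For any profile with $\|h(u)\|\le\s^2$ and any $L$,
\EQ{
|\vev{\psi_\w|T|\psi_\w}|\le\frac{\Gamma\,(e^{2\s L}-1)}{2\w}\ .
}
On segments with $\Gamma(e^{\s L}-1)\le\frac12$, a condition independent of
$\w$,
\EQ{
|\bar n(\w)-1|\le\frac{2\Gamma\,(e^{\s L}-1)}{\w L}\ .
}
The high-frequency group and phase velocities are therefore both equal to one.
\end{quote}
At finite frequency these quantities depend on the source, which also excites
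the continuum. Their limits do not.

For Type I symmetric waves we can replace $\Gamma$ by a sharp constant. Put
$\kappa=\w\s$ and use the trial state $\psi=e^{-M^2/2\kappa}O_i$ in \eqref{var}.
In units $\kappa=1$,
\EQ{
e^{-M^2/2}=\int_0^\infty r\,dr\,e^{-r^2/2}J_0(Mr)\ .
}
Since $J_0(Mr)$ has range $r$, replacing it by $J_0(M\min(r,z))$ defines a
function $f_z$ of range $z$. Integration by parts gives
\EQ{
e^{-M^2/2}-f_z(M)=-M\int_z^\infty dr\,e^{-r^2/2}J_1(Mr)\ ,
}
which vanishes at $M=0$. We insert this into \eqref{key} and use $H\le H_\s$.
The result is
\EQ{
1-n_i(\w)\le\frac\s{2\w}\,
\frac{\int d\rho(s)\,k(s/\kappa)}{1+\int d\rho(s)\,e^{-s/\kappa}}\ ,
\label{allfreq}
}
where
\EQ{
k(y)=ye^{-y}+y\int_0^\infty2z\,dz\,
\Big(\int_z^\infty dr\,e^{-r^2/2}J_1(\sqrt y\,r)\Big)^2\ .
}
The first term contributes $1$ to $\int_0^\infty k\,dy/y$. By Parseval's theorem
for the Hankel transform, the second contributes
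$\int_0^\infty2z\,dz\;2\int_z^\infty e^{-r^2}dr/r=1$. Hence
$\int_0^\infty k\,dy/y=2$, and at every frequency
\EQ{
d\rho(s)\le a\,\frac{ds}s\quad\Longrightarrow\quad
0\le1-n_i(\w)\le\frac{a\s}\w\ .
\label{sharp}
}

\subsection{Comparison with one-loop QED}

At order $\alpha$ the photon mixes with a pair of momentum fractions $\xi$ and
$1-\xi$ and relative transverse momentum $k$. On this pair,
\EQ{
M^2=\frac{k^2+m^2}{\xi(1-\xi)}\ ,\qquad
I^{ij}=-\xi(1-\xi)\frac{\partial^2}{\partial k_i\partial k_j}\ .
}
In scalar QED the pair component of $\gamma_i$, in the measure $d\xi\,d^2k$, is
\EQ{
\frac{\sqrt{\alpha\,\xi(1-\xi)}}\pi\,\frac{k_i}{k^2+m^2}\ .
\label{wf}
}
Under \eqref{H} the pair is an oscillator of mass $\mu=\w\xi(1-\xi)$ and squared
frequency matrix $h(u)$. The vertex is $M^2/2\w$ times \eqref{wf}, up to a sign.
It is linear in $k_i$, so it picks out the mixed second derivative of the
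oscillator propagator at zero separation. In flat space this gives
$\int d^2k\,k_ik_je^{-itk^2/2\mu}=-2\pi\mu^2\delta_{ij}/t^2$. In the wave,
$\delta_{ij}$ is replaced by $\Delta_{ij}\sqrt{\det\Delta}$, where
$\Delta(u,u-t)$ is the Van Vleck-Morette matrix. Second-order perturbation
theory, with the flat-space value subtracted, then yields
\EQ{
n_{ij}=\delta_{ij}-\frac\alpha{2\pi\w}\int_0^1d\xi\,\xi(1-\xi)
\int_0^{\infty-i\epsilon}\frac{dt}{t^2}\,ie^{-im^2t/2\mu}
\big[\Delta_{ij}\sqrt{\det\Delta}-\delta_{ij}\big]\ .
\label{oneloop}
}
This is eq.~(4.41) of ref.~\cite{HS2}.\footnote{That paper defines $n-1$ as
twice the rate of change of the phase divided by $\w$, so its $n-1$ is twice
ours. Its formula differs in detail from the earlier world-line expression of
ref.~\cite{HS1}.} The Hamiltonian \eqref{H} thus reproduces the covariant
calculation for every profile and frequency.

For $h_{ij}=\s^2\delta_{ij}$ and $\w\s\gg m^2$, rotating $t\to-it$ in
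\eqref{oneloop} gives
\EQ{
1-n\to\frac{\alpha\s}{12\pi\w}\int_0^\infty dx\,
\Big(\frac1{x^2}-\frac1{\sinh^2x}\Big)=\frac{\alpha\s}{12\pi\w}\ .
}
Scalar QED has $d\rho=\frac\alpha{12\pi}(1-4m^2/s)^{3/2}ds/s$ for $s>4m^2$, so
$a=\alpha/12\pi$. The bound \eqref{sharp} is saturated, and its constant cannot
be lowered.

The low-frequency coefficients, in units of $\alpha/(360\pi m^2)$, are as
follows.
\begin{center}
\begin{tabular}{l|cc|ccc}
 & $b$ & $c$ & $4|c|$ & $b+2c$ & $\Pi'$\\ \hline
scalar QED & $1$ & $\frac12$ & $2$ & $2$ & $3$\\
spinor QED & $13$ & $-1$ & $4$ & $11$ & $24$
\end{tabular}
\end{center}
The first row follows from \eqref{wf}. In the second, $b$ and $c$ are from
ref.~\cite{DH} and $\Pi'=\alpha/15\pi m^2$ is the Uehling coefficient. In both
rows $b+2c$ agrees with the slope of the gravitational form factor in
ref.~\cite{BILS}. Scalar QED saturates the lower bound in \eqref{main}, because
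\eqref{wf} is a gradient in $k$ and so has no curl.

\section{Conjugate Points and the Kramers-Kronig Relation}

Let $h$ vanish outside $[0,L]$. The exact forward amplitude of a physical
photon, averaged over polarization, is $\bar S(\w)=\frac12\tr S(L;\w)$.
Unitarity gives $|\bar S|\le1$. Since $H$ is odd in $\w$, the antiunitary map in
(A) gives $\bar S(-\w)=\bar S(\w)^*$, as required for a real
field.\footnote{One can instead define negative frequencies by continuation from
$\w>0$, as in ref.~\cite{HS2}. It is then the reality property that is lost.}
Section 5.1 shows that
\EQ{
\bar S(\w)=1-i\w\tau+o(\w)\ ,\qquad\tau=(b+2c)\int du\,R_{uu}\ .
}

Suppose that $\bar S$ is the boundary value of a bounded analytic function in
the upper half-plane. Then $(\bar S-1)/\w$ has bounded boundary values and grows
no faster than $1/|\w|$ near the origin, so it too is bounded, by the
Phragm\'en-Lindel\"of principle. Its boundary values are continuous at $\w=0$,
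and hence $(1-\bar S(iy))/y\to-\tau$ as $y\downarrow0$. Poisson's formula gives
\EQ{
\frac{1-\re\bar S(iy)}y=\frac1\pi\int_{-\infty}^\infty d\w\,
\frac{1-\re\bar S(\w)}{\w^2+y^2}\ ,
}
and by monotone convergence
\EQ{
-(b+2c)\int du\,R_{uu}=\frac2\pi\int_0^\infty\frac{d\w}{\w^2}\,
\big(1-\re\bar S(\w)\big)\ .
\label{KK}
}
This is the non-perturbative form of the KK relation. At first order in
$\alpha$, $1-\re\bar S$ is the polarization average of $\w\int du\,\im n$, and
\eqref{KK} is \eqref{kk} integrated along the ray with $n(\infty)=1$.

We now show that the analyticity just assumed does hold if the complete geodesic
has no conjugate points. Let $Y(u)$ solve $\ddot Y=-hY$ with $Y=1$ for $u\le0$.
Then $Y$ is invertible for all $u$.\footnote{Otherwise a Jacobi field that is
constant in the past would vanish at some $u_1$. Continued by zero, it has
$\int(\dot y^2-y\cdot hy)\,du=0$ and a corner at $u_1$, so a small deformation
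makes this integral negative. Tapering the field to zero in the far past costs
arbitrarily little. A negative index form implies conjugate points.} The matrix
$\Omega=\dot YY^{-1}$ is symmetric and obeys the Raychaudhuri equation
\EQ{
\dot\Omega+\Omega^2+h=0\ ,\qquad\Omega(0)=0\ .
}
For $u>L$ we have $Y(u)=[1+(u-L)\Omega(L)]\,Y(L)$, so invertibility forces
$\Omega(L)\ge0$.

Write $U(u)=e^{i\w\Omega(u)\cdot I/2}\,\tilde U(u)$, which amounts to passing to
Rosen coordinates. By \eqref{C},
\EQ{
i\partial_u\tilde U=\Big[\frac{M^2}{2\w}+\Omega\cdot D
+\frac\w2\big(\dot\Omega+\Omega^2+h\big)\cdot I\Big]\tilde U
=\Big[\frac{M^2}{2\w}+\Omega\cdot D\Big]\tilde U\ .
}
Thus $U(L)$ is a limit of products of three kinds of factor:
\EQ{
e^{i\w\Omega(L)\cdot I/2}\ ,\qquad e^{-i\delta u\,M^2/2\w}\ ,\qquad
e^{-i\delta u\,\Omega\cdot D}\ .
}
The first two are analytic contractions for $\im\w>0$, because
$\Omega(L)\cdot I\ge0$ and $M^2\ge0$. The third is unitary and independent of
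$\w$. The matrix elements of each product are therefore analytic and bounded by
one. By Poisson's formula and dominated convergence, this property passes to the
limit.

On the other hand, the right-hand side of \eqref{KK} is strictly positive unless
$S_{ij}=\delta_{ij}$ at all frequencies, while Theorem 2 fixes the sign of the
left-hand side. We conclude:
\begin{quote}
{\bf Theorem 4:} Consider a plane wave of finite duration.

(i) If it has no conjugate points, $\bar S$ is analytic and bounded in the upper
half-plane, and \eqref{KK} holds.

(ii) If $\int R_{uu}\,du\ge0$, then either $S_{ij}(L;\w)=\delta_{ij}$ for all
$\w$, or \eqref{KK} fails and $\bar S$ has no bounded analytic continuation to
the upper half-plane. The first alternative is excluded if $\int R_{uu}\,du>0$
and $b+2c>0$, or if the wave can dissociate the photon at some frequency.
\end{quote}
This establishes, at any coupling and for any such profile, the claim of
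ref.~\cite{HS1} that the violation is generic and originates in conjugate
points.

In the limit of a shockwave, $h_{ij}=\lambda_{ij}\delta(u)$, everything is
explicit. The amplitude is $\bar S=\vev{e^{-i\w\lambda\cdot I/2}}$, where the
average is taken in the unpolarized photon. The left- and right-hand sides of
\eqref{KK} are $-\frac12\vev{\lambda\cdot I}$ and
$\frac12\vev{|\lambda\cdot I|}$. They differ by $\vev{(\lambda\cdot I)_+}$, which
is the contribution of those configurations of the photon that the shock
focuses.

\section{Remarks on General Backgrounds}

Our theorems are exact statements about plane waves. They apply to another
spacetime in the same limit as the results of ref.~\cite{HS1}. Under the Penrose
scaling $(u,v,x)\to(u,\lambda^2v,\lambda x)$, the metric $\lambda^{-2}g$ tends to
\eqref{metric} as $\lambda\to0$. Masses scale as $1/\lambda$ and the frequency
as $1/\lambda^2$, so this is the limit $R/m^2\to0$ at fixed $\w^2R/m^4$. The
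scaling makes no reference to loops. We have not estimated the corrections to
it.

The coefficients $b$ and $c$ are constants of the theory, so \eqref{thm2}
applies wherever the low-energy effective action does. In a Friedmann universe
with energy density $\varepsilon$ and pressure $P\ge-\varepsilon$, it gives
\EQ{
0\le1-n(0)\le8\pi G(\varepsilon+P)\,\Pi'\ .
}
In a vacuum spacetime such as Schwarzschild or Kerr, it gives
$|n_\pm(0)-1|\le\Pi'|\Psi_0|$. Note that $b$ is unambiguous here, because the
metric is the one that couples to the stress tensor of the microscopic theory.

QED by itself has a Landau pole, and there are two ways to apply our results to
it. The first is to embed it in a complete field theory satisfying (A)--(D). The
integral $\Pi'$ may then diverge for the available photon field. However,
\eqref{size} allows it to be cut off smoothly at any scale $\Lambda$, at the cost
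of adding $1/\Lambda$ to the bound on $2\sqrt{b+2c}$.

The second is to work at first order in $\alpha$ and exactly in the interactions
of the charged matter. Let $J_i$ be the internal state created by the two-form
component $\partial_vj_i-\partial_ij_v$ of the electric current, normalized so
that its spectral measure is $s^2d\rho(s)$. The matter component of $\gamma_i$ is
then $-M^{-2}J_i$. If $f$ has range $z$ and $f(0)=1$, then $(f(M)-1)/M^2$ also
has range $z$. Lemma 1 can thus be applied to $J_i$ in the matter theory alone,
and the proof of \eqref{main} is unchanged. For QCD this gives
\EQ{
4|c_{\rm had}|\le b_{\rm had}+2c_{\rm had}
\le\frac\alpha{3\pi}\int\frac{ds}{s^2}\,R_{\rm had}(s)\ ,
}
where $R_{\rm had}$ is the usual ratio of cross sections in $e^+e^-$
annihilation. A measured cross section therefore bounds the hadronic
contribution to the gravitational birefringence of the vacuum.

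\section{Conclusions}

We have reduced photon propagation on a plane wave to the Hamiltonian
$M^2/2\w+\w\,h\cdot I/2$. Given properties (A)--(D), the main features of the
one-loop refractive index then follow at any coupling. The ANEC makes the moment
of inertia positive, so light is superluminal at low frequency in a focusing
background. Locality supplies states of arbitrarily small size, so the wavefront
velocity is one, and it bounds the whole effect by the flat-space spectral
function. The current algebra turns a global solution of the Raychaudhuri
equation into analyticity in $\w$, so the KK relation can fail only when there
are conjugate points.

It was observed in ref.~\cite{HS1} that curvature couplings cannot be
constrained by demanding subluminal propagation. The bounds \eqref{main} show
that they are constrained nonetheless, with the opposite sign. An effective
theory in which light is slowed down on a conformally flat background with
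$R_{uu}>0$ has no completion satisfying (A)--(D).

We have obtained inequalities and a variational formula, not a closed form for
$n(\w)$. For Type II waves we control the two ends of the frequency range but
not the shape of the curve between them. It also remains open whether the upper
bound in \eqref{main} can be attained in a four-dimensional theory, and what
replaces these bounds when gravity is dynamical.

\appendix
\section{Size Estimates}

{\it Proof of Lemma 1.} Put $\Omega_{ij}=2a\,\delta_{ij}$ in \eqref{C} and write
$D=D^{ii}$. Then
\EQ{
e^{-iaI}M^2e^{iaI}=M^2+4aD+4a^2I\ .
}
Composing two such transformations shows that $e^{-iaI}De^{iaI}=D+2aI$. It
follows that $[[M^2,e^{iaI}],e^{ia'I}]=8aa'I\,e^{i(a+a')I}$. By Fourier
superposition,
\EQ{
[[M^2,w_1(I)],w_2(I)]=-8I\,w_1'(I)\,w_2'(I)
}
for smooth functions that are constant at large $I$. Take
$w_{1,2}=e^{\pm\varphi(Z)}$, with $\varphi$ real, smooth, and constant near zero
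and at infinity. This gives
\EQ{
\tfrac12\big(e^{\varphi}M^2e^{-\varphi}+e^{-\varphi}M^2e^{\varphi}\big)
=M^2-\varphi'(Z)^2\ .
}
If $|\varphi'|\le\lambda$, the vector $\psi_\beta=e^\varphi e^{-\beta M^2}\psi$
therefore obeys $\partial_\beta\|\psi_\beta\|^2\le2\lambda^2\|\psi_\beta\|^2$.

Let $\psi$ and $\eta$ be unit vectors supported in $Z\le\epsilon$ and
$Z\ge\epsilon+d$ respectively. Choose $\varphi=0$ on the first region, and
$\varphi$ equal to a constant arbitrarily close to $\lambda d$ on the second.
Then $|\vev{\eta|e^{-\beta M^2}|\psi}|\le e^{\lambda^2\beta-\lambda d}$, and the
choice $\lambda=d/2\beta$ gives
\EQ{
|\vev{\eta|e^{-\beta M^2}|\psi}|\le e^{-d^2/4\beta}\ .
\label{gauss}
}

Now set $C(t)=\vev{\eta|\cos tM|\psi}$ and $p=1/4\beta$, so that $|C|\le1$ and
\EQ{
\vev{\eta|e^{-\beta M^2}|\psi}=2\sqrt{\frac p\pi}\int_0^\infty dt\,
e^{-pt^2}C(t)\ .
}
The function $G(p)=\int_0^ddt\,e^{p(d^2-t^2)}C(t)$ is entire, of exponential
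type, and bounded for $\re p\le0$. For $p>0$, \eqref{gauss} and
$\int_d^\infty e^{-pt^2}dt\le\frac12\sqrt{\pi/p}\,e^{-pd^2}$ give
$|G(p)|\le\sqrt{\pi/p}$. The Phragm\'en-Lindel\"of principle, applied in the two
right-hand quadrants, shows that $G$ is bounded everywhere. It is therefore
constant, and the constant is zero. By uniqueness of the Laplace transform,
$C(t)=0$ for $0\le t\le d$.

Let $f$ have range $z$, and let $\eta$ be supported in $Z\ge z+\epsilon$. We have
just shown that $f(M)^\dagger\eta$ is supported in $Z\ge\epsilon$. If $f$
decreases rapidly, this vector is in the domain of every power of $M$, so (D)
gives $\vev{\eta|f(M)O_i}=0$. Since $\epsilon$ is arbitrary, the lemma holds for
such $f$. For general $f$, apply this to $f(M)\chi(\delta M)$, with $\chi$ as in
Section 5.1. This has range $z+\delta$, and
$f(M)\chi(\delta M)O_i\to f(M)O_i$ as $\delta\to0$ by dominated convergence.
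\hfill$\square$

\medskip
\noindent{\it Proof of Lemma 2.} Put $\kappa=\w\s$ and $x=M/\sqrt\kappa$. Before
normalization the state is $\psi=f(x)O_i$, where $f(x)=\hat g(\s x^2/2)$. This is
an even Schwartz function, independent of $\w$, with $f(0)=1$.

Choose $q$ with $4^q>K$ and let $\|w\|_q=\sup_x(1+x^2)^q|w(x)|$. Splitting the
spectral integral into $s\le\kappa$ and the intervals
$2^j\kappa<s\le2^{j+1}\kappa$, we find for any function $w$
\EQ{
\|w(x)O_i\|^2\le\|w\|_q^2\,N(\kappa)\Big(1+\sum_{j\ge0}K^{j+1}4^{-jq}\Big)
\equiv C_0\,\|w\|_q^2\,N(\kappa)\ .
\label{dyadic}
}
In particular, $\|M\psi\|^2\le C_0\|xf\|_q^2\,\kappa N(\kappa)$.

For $r\ge1$, define $f_r$ by multiplying the Fourier transform of $f$ by
$\zeta(t/r)$, where $\zeta$ is smooth, even, supported in $[-1,1]$ and equal to
one near zero. For $r<1$ put $f_r=0$. Then $f_r(M/\sqrt\kappa)$ has range
$r/\sqrt\kappa$, and $\|f-f_r\|_q$ is bounded and falls faster than any power of
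$r$. Equations \eqref{key} and \eqref{dyadic} give
\EQ{
\|Z\psi\|^2\le\frac{C_0N(\kappa)}\kappa\int_0^\infty2r\,dr\,\|f-f_r\|_q^2\ ,
}
and the integral is finite.

Finally, $|f|\ge\frac12$ on $x^2\le2^{-l}$ for some integer $l\ge0$, so
$\|\psi\|^2\ge\frac14N(2^{-l}\kappa)\ge\frac14K^{-l}N(\kappa)$. The factors of
$N(\kappa)$ cancel in the ratio, and the lemma holds with
\EQ{
\Gamma=2K^lC_0\Big(\|xf\|_q^2+\int_0^\infty2r\,dr\,\|f-f_r\|_q^2\Big)\ .
}
\hfill$\square$

\end{document}
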